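\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hreg}{\mathcal{H}^{\mathrm{reg}}}
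\newcommand{\UA}{\mathcal{U}(\mathcal{A})^{\Phi}}

\begin{document}

\title[Invariant stability conditions by linear algebra]{Invariant stability conditions on local $\PP^1\times\PP^1$ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiong's classification of the stable objects for the invariant stability conditions on local $\PP^1\times\PP^1$. Comparing a kernel with an image shows that every path of length two acts by zero on a stable module, which is therefore a representation of a Kronecker quiver. From the classification we then deduce Xiong's description of the invariant component as a covering of a hyperplane complement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
On a Calabi--Yau threefold containing a compact divisor it is seldom possible to list the stable objects of a Bridgeland stability condition \cite{Bri07}. The canonical bundle $X$ of $\PP^1\times\PP^1$ provides an exception. Its quiver is a square with doubled arrows. Closset--Del Zotto \cite{CZ} and Del Monte--Longhi \cite{DL} found that when opposite vertices have equal central charges, the spectrum is governed by two copies of the Kronecker quiver. Xiong \cite{Xiong} made this into a theorem about the category of complexes supported on the zero section. The aim of this note is to prove that theorem by linear algebra.

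\subsection{Results}
Let $\pi\colon X\to\PP^1\times\PP^1$ be the projection and $s$ the zero section, and let $\cd\subset D^b(X)$ consist of the complexes supported on the zero section. The tilting bundle
\[
T=\pi^*\bigl(\co\oplus\co(1,0)\oplus\co(1,1)\oplus\co(2,1)\bigr)
\]
defines a heart $\ca\subset\cd$, equivalent to the category of nilpotent $\End(T)$-modules. It has four simple objects $S_i$, $i\in\Z/4$, whose classes $\gamma_i$ form a basis of $K_0(\cd)$. There is an autoequivalence $\Psi$ with $\Psi(S_i)\cong S_{i+1}$, recalled in Section \ref{sec:auto}. Put $\Phi=\Psi^2$, and write $\UA$ for the set of $\Phi$-invariant stability conditions with heart $\ca$. For this heart, invariance means that
\begin{equation}\label{eq:inv}
Z(\gamma_0)=Z(\gamma_2),\qquad Z(\gamma_1)=Z(\gamma_3).
\end{equation}
Let $\phi_i$ denote the phase of $S_i$. The main theorem of \cite{Xiong} is the following.

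\begin{thm}[=Theorem \ref{thm:stable}]\label{thm:A}
Let $\sigma\in\UA$. Put $I=\{0,2\}$ if $\phi_0<\phi_1$, and $I=\{1,3\}$ if $\phi_1<\phi_0$. In either case the classes of the $\sigma$-stable objects of $\cd$ are, up to sign,
\[
(n+1)\gamma_i+n\gamma_{i+1},\qquad n\gamma_i+(n+1)\gamma_{i+1},\qquad \gamma_i+\gamma_{i+1}\qquad(i\in I,\ n\geq0).
\]
Up to shift, each class of the first two kinds has exactly one stable object, and the stable objects of class $\gamma_i+\gamma_{i+1}$ are parametrized by $\PP^1$. If $\phi_0=\phi_1$, the stable objects are the shifts of $S_0,\dots,S_3$.
\end{thm}

We also prove the second theorem of \cite{Xiong}. Let $\Lambda=K_0(\cd)/\langle\gamma_0-\gamma_2,\gamma_1-\gamma_3\rangle$, let $\Delta\subset\Lambda$ be the image of the classes above and their negatives, and put
\[
\Hreg=\{Z\in\Hom(\Lambda,\C): Z(v)\neq0\text{ for all }v\in\Delta\}.
\]
Let $\Sigma$ be the connected component containing $\UA$ of the space $\Stab(X)^\Phi$ of invariant stability conditions on $\cd$.

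\begin{thm}[=Theorem \ref{thm:cover}]\label{thm:B}
The central charge of every point of $\Sigma$ lies in $\Hreg$, and the resulting map $\cz\colon\Sigma\to\Hreg$ is a covering.
\end{thm}

Here is the main step. A polynomial $f$ of bidegree $(1,1)$ acts on each module $M\in\ca$ as a nilpotent operator carrying every vertex to the opposite one. Its kernel and image are submodules, and \eqref{eq:inv} gives $Z(M/\ker f)=Z(\im f)$. If $M$ were stable and the operator nonzero, we would get
\[
\phi(M)<\phi(M/\ker f)=\phi(\im f)<\phi(M).
\]
So all paths of length two vanish on a stable module, and it lives on one side of the square.

\subsection{Relation with \cite{Xiong} and related works}
We know of two earlier proofs. Xiong's proof computes double tilts of $\ca$ and, following \cite{DL}, matches the functor $-\otimes\pi^*\co(1,0)$ with an element of $\widetilde{\mathrm{GL}}{}^+(2,\R)$. This deals with every phase but that of a point. The last phase needs a separate geometric argument, involving supports of complexes, the length of locally free resolutions and the Auslander--Buchsbaum formula.

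Bridgeland, Del Monte and Giovenzana \cite{BDG} gave a shorter proof from deeper inputs. They pass to the resolved conifold, through the derived McKay correspondence or through a quotient of quivers. They then apply the theorem on inducing stability conditions along a group action, due to Polishchuk, Macr\`i--Mehrotra--Stellari and Dell, and quote the known description of stability on the conifold \cite{Toda}. Their method also gives Donaldson--Thomas invariants and further examples, which we do not consider.

Our proof of Theorem \ref{thm:A} stays in the single heart $\ca$ and treats all phases together. It uses no equivariant category and quotes no classification, not even Kronecker's. Its closest precursor is the argument of Nagao and Nakajima \cite[Lemma 3.4]{NN}, from which we take the use of kernels and images. They work on the conifold quiver, where paths of length two are cycles and give endomorphisms of a module. On the square the cycles have length four, and the corresponding argument for them (see for instance \cite[Lemma 4.1]{Xing}) does not reduce the problem to a Kronecker quiver. Our observation is that under \eqref{eq:inv} the argument applies directly to paths of length two, although these do not give endomorphisms. The passage to the conifold is then unnecessary.

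The other ingredients are known, and we prove them to keep the note independent of \cite{Xiong} and \cite{BDG}. Section \ref{sec:quiver} redoes the setup of \cite{Xiong}, and Lemma \ref{lem:kron} is classical. Lemma \ref{lem:split} is the usual splitting of modules over an algebra with radical square zero, cf.\ \cite[X.2]{ARS}. The proof of Theorem \ref{thm:B} is an open-and-closed argument, as in \cite{Xiong}. In it, Lemma \ref{lem:T} is a form of the observation of Del Monte and Longhi. Here it is a consequence of the classification, so no tilts have to be computed.

\section*{Notation and conventions}
We work over $\C$. Modules are finitely generated right modules. A module $M$ over a graded algebra $A=\bigoplus_{\ell\geq0}A_\ell$ is \emph{nilpotent} if $MA_\ell=0$ for large $\ell$. Vertices are numbered modulo $4$. We write $\omega=\co(-2,-2)$ and $R=\C[x_0,x_1,y_0,y_1]$, bigraded so that $R_{(a,b)}=H^0(\PP^1\times\PP^1,\co(a,b))$. The imaginary unit is $\mathrm{i}$.

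\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{Bri07}. Suppose that the heart $\ca$ has finite length and finitely many simple objects. A stability condition with heart $\ca$ is then the same as a homomorphism $Z\colon K_0(\ca)\to\C$ sending each simple object into $\{re^{\mathrm{i}\pi\phi}:r>0,\ 0<\phi\leq1\}$. The Harder--Narasimhan and support properties are automatic. The stable objects are the shifts of those nonzero $M\in\ca$ which satisfy
\begin{equation}\label{eq:stable}
\phi(N)<\phi(M)<\phi(M/N)\qquad\text{for all }0\neq N\subsetneq M,
\end{equation}
the two inequalities being equivalent. By Schur's lemma, a nonzero map between stable objects of the same phase is an isomorphism. In particular a stable module has only scalar endomorphisms and is indecomposable.

The remaining facts are needed only for Theorem \ref{thm:B}. Let $\Stab(X)$ be the space of stability conditions $\sigma=(Z,\cp)$ on $\cd$ with the support property. It is Hausdorff, and by Bridgeland's deformation theorem \cite{Bri07,Bay} the map
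\[
\cz\colon\Stab(X)\to\Hom(K_0(\cd),\C),\qquad (Z,\cp)\mapsto Z,
\]
is a local homeomorphism. Write $\phi^\pm_\sigma(E)$ for the extreme phases of the Harder--Narasimhan factors of $E$. By the definition of the topology,
\[
d(\sigma,\sigma')=\sup_{E\neq0}\ \max_{\pm}\ |\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|
\]
tends to zero as $\sigma'\to\sigma$. Autoequivalences act on $\Stab(X)$ by the homeomorphisms $g(Z,\cp)=(Z\circ g^{-1},g\cp)$. They commute with the action of $\C$, which rescales central charges and translates phases without changing the stable or semistable objects. Finally, if one heart of a bounded t-structure contains another, then the two are equal.

\section{The quiver and its symmetry}\label{sec:quiver}

\subsection{Quiver}
For $k\in\Z$ put $d_k=(\lceil k/2\rceil,\lfloor k/2\rfloor)$ and $E_k=\co(d_k)$. Then $(E_0,\dots,E_3)$ is a full exceptional collection, $T=\bigoplus_{i=0}^3\pi^*E_i$, and
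\begin{equation}\label{eq:period}
d_{k+2}=d_k+(1,1).
\end{equation}
Since $\pi_*\co_X=\bigoplus_{n\geq0}\omega^{-n}$, we have
\[
\Ext^\bullet_X(\pi^*E_i,\pi^*E_j)=\bigoplus_{n\geq0}H^\bullet\bigl(\co(d_{j+4n}-d_i)\bigr),\qquad 0\leq i,j\leq3.
\]
If $j+4n<i$, then one entry of $d_{j+4n}-d_i$ equals $-1$ and the summand vanishes. Otherwise the summand is $R_{d_{j+4n}-d_i}$, in degree zero. So $T$ has no higher self-extensions. Put $A=\End(T)$. By tilting theory \cite[Section 4]{Bri05}, \cite[Theorem 3.6]{BS}, the functor $\RHom(T,-)$ is an equivalence $D^b(X)\to D^b(A)$, and it identifies $\cd$ with the complexes whose cohomology modules are nilpotent. By definition $\ca$ corresponds to the nilpotent modules. These are finite-dimensional, and $S_i$ is the one-dimensional module at the vertex $i$.

The same formula shows that $A=\bigoplus_{\ell\geq0}A_\ell$ with $A_\ell=\bigoplus_{i\in\Z/4}R_{d_{i+\ell}-d_i}$, composition being multiplication in $R$. Thus on a module $M=\bigoplus_{i\in\Z/4}M_i$,
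\begin{equation}\label{eq:action}
\begin{gathered}
\text{each $f\in R_{d_{i+\ell}-d_i}$ acts as a linear map $M_{i+\ell}\to M_i$,}\\
\text{and the composite of two such maps is the action of the product.}
\end{gathered}
\end{equation}
The \emph{arrows} are the variables, acting as follows:
\[
\xymatrix@C=5pc@R=2.5pc{
M_0\ar@<.5ex>[d]\ar@<-.5ex>[d]_{y_0,\,y_1} & M_1\ar@<.5ex>[l]\ar@<-.5ex>[l]_{x_0,\,x_1}\\
M_3\ar@<.5ex>[r]\ar@<-.5ex>[r]_{x_0,\,x_1} & M_2\ar@<.5ex>[u]\ar@<-.5ex>[u]_{y_0,\,y_1}
}
\]
A monomial of bidegree $d_{i+\ell}-d_i$ is a product of $\ell$ consecutive arrows. Hence the arrows generate $A$ over $A_0$, and a submodule is a collection of subspaces of the $M_i$ preserved by the arrows.

Let $\ck_i\subset\ca$ consist of the modules which vanish away from the vertices $i$ and $i+1$. Such a module is just a \emph{Kronecker module}, that is, an arbitrary pair of linear maps $M_{i+1}\rightrightarrows M_i$. We need three kinds of Kronecker module:
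\begin{itemize}
\item $P_n=\bigl(\C[x_0,x_1]_{n-1}\rightrightarrows\C[x_0,x_1]_n\bigr)$ for $n\geq0$, with maps multiplication by $x_0$ and $x_1$;
\item its transpose $P_n^*$, obtained by dualizing both spaces and both maps;
\item $Q_x=(\C\rightrightarrows\C)$ for $x\in\PP^1$, with maps the homogeneous coordinates of $x$.
\end{itemize}
They are pairwise non-isomorphic. As objects of $\ck_i$ they have classes $(n+1)\gamma_i+n\gamma_{i+1}$, $n\gamma_i+(n+1)\gamma_{i+1}$ and $\gamma_i+\gamma_{i+1}$ respectively. Note that $P_0=S_i$ and $P_0^*=S_{i+1}$.

To see these modules on $X$, define for $F\in D^b(\PP^1)$
\[
J_0F=s_*(F\boxtimes\co),\qquad J_2F=s_*\bigl(F(1)\boxtimes\co(-1)\bigr)[1].
\]

\begin{lem}\label{lem:J}
For $i\in\{0,2\}$ and $n\geq0$, the objects $J_i\co(n)$, $J_i\co(-n-1)[1]$ and $J_i\co_x$ are the modules $P_n$, $P_n^*$ and $Q_x$ of $\ck_i$. In particular
\[
S_0=s_*\co,\quad S_1=s_*\co(-1,0)[1],\quad S_2=s_*\co(1,-1)[1],\quad S_3=s_*\co(0,-1)[2].
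\]
\end{lem}

\begin{proof}
Adjunction and the K\"unneth formula give
\[
\Ext_X^\bullet\bigl(\pi^*\co(a,b),s_*(F\boxtimes F')\bigr)=H^\bullet(F(-a))\otimes H^\bullet(F'(-b)).
\]
So the cohomology of $\RHom(T,J_iF)$ lives at the vertices $i+1$ and $i$, where it is $H^\bullet(F(-1))\rightrightarrows H^\bullet(F)$ with maps $x_0,x_1$. Substitute the three choices of $F$, using Serre duality on $\PP^1$ for the second.
\end{proof}

\subsection{The autoequivalence and the invariant locus}\label{sec:auto}
For a line bundle $L$ on $\PP^1\times\PP^1$, the Koszul resolution of $S_0=s_*\co$ gives
\begin{equation}\label{eq:koszul}
\Ext^\bullet_X(S_0,s_*L)=H^\bullet(L)\oplus H^{\bullet-1}(L\otimes\omega).
\end{equation}
In particular $S_0$ is $3$-spherical. By \cite{ST} the twist $\Tw_{S_0}$, which sends $E$ to the cone of $\RHom(S_0,E)\otimes S_0\to E$, is an autoequivalence, and $\Tw_{S_0}(S_0)\cong S_0[-2]$. Let $\tau$ be the involution of $X$ exchanging the two factors of $\PP^1\times\PP^1$. As in \cite{Xiong}, put
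\[
\Psi=\tau^*\circ\Tw_{S_0}\circ\bigl(-\otimes\pi^*\co(0,1)\bigr),\qquad\Phi=\Psi^2.
\]

\begin{lem}\label{lem:psi}
We have $\Psi(S_i)\cong S_{i+1}$ for all $i$.
\end{lem}

\begin{proof}
Tensoring with $\pi^*\co(0,1)$ takes $S_0,\dots,S_3$ to
\[
s_*\co(0,1),\quad s_*\co(-1,1)[1],\quad s_*\co(1,0)[1],\quad S_0[2].
\]
For the three line bundles $L$ appearing here, \eqref{eq:koszul} reduces to $H^0(L)$. So $\Tw_{S_0}(s_*L)$ is the pushforward of the cone of $H^0(L)\otimes\co\to L$. By the Euler sequence the twists of the four objects are
\[
s_*\co(0,-1)[1],\quad s_*\co(-1,1)[1],\quad s_*\co(-1,0)[2],\quad S_0,
\]
and $\tau^*$ takes these to $S_1,S_2,S_3,S_0$.
\end{proof}

Thus $\Phi$ preserves $\ca$, and a stability condition with heart $\ca$ is invariant exactly when \eqref{eq:inv} holds.

\section{Stable objects}\label{sec:stable}

Throughout this section we fix $\sigma=(Z,\ca)\in\UA$.

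\subsection{Stable Kronecker modules}

\begin{lem}\label{lem:kron}
If $\phi_i<\phi_{i+1}$, the stable modules lying in $\ck_i$ are the $P_n$, the $P_n^*$ and the $Q_x$. If $\phi_i\geq\phi_{i+1}$, they are $S_i$ and $S_{i+1}$.
\end{lem}

\begin{proof}
Let $0\neq M\in\ck_i$, and put $p=\dim M_i$ and $q=\dim M_{i+1}$. Its submodules lie in $\ck_i$, and we write $p',q'$ for their dimensions. If $pq=0$, then $M$ is semisimple, so it is stable exactly when it is simple. If $pq\neq0$ and $\phi_i\geq\phi_{i+1}$, the submodule $M_i$ violates \eqref{eq:stable}. This proves the second assertion.

Suppose that $\phi_i<\phi_{i+1}$. The phase is then a strictly increasing function of the slope $q/p\in[0,\infty]$. If $V$ is a nonzero space of binary forms of degree $n-1$, then $x_0V\neq x_1V$, as one sees from the highest power of $x_0$ occurring. So a submodule of $P_n$ with $q'>0$ has $p'\geq q'+1$, whence
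\[
\frac{q'}{p'}\leq\frac{q'}{q'+1}\leq\frac{n}{n+1},
\]
with equality throughout only for $P_n$ itself. Thus $P_n$ is stable. So is $P_n^*$, because transposition inverts slopes and exchanges submodules with quotients. The only nonzero proper submodule of $Q_x$ has slope $0$, so $Q_x$ is stable too.

Conversely, let $M$ be stable. If $N\in\ck_i$ has the same dimensions as $M$, then $\Hom(M,N)$ is defined by $2pq$ linear equations in $p^2+q^2$ unknowns, so
\[
\dim\Hom(M,N)\geq(p-q)^2.
\]
Taking $N=M$ gives $|p-q|\leq1$. If $|p-q|=1$, take for $N$ the appropriate $P_n$ or $P_n^*$. Schur's lemma then gives $M\cong N$. If $p=q$, some nontrivial linear combination of the two arrows has zero determinant. A nonzero vector in its kernel generates a submodule with $q'=1$ and $p'\leq1$. This submodule has slope at least $1$, so it is all of $M$. Hence $p=q=1$, the arrows are not both zero, and $M\cong Q_x$ for some $x$.
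\end{proof}

\subsection{Every stable module is a Kronecker module}

\begin{lem}\label{lem:key}
On a stable module $M\in\ca$, the composite of any two consecutive arrows is zero.
\end{lem}

\begin{proof}
Such a composite is the action of a monomial $f=x_jy_k$. By \eqref{eq:period}, this monomial defines a map $M_{i+2}\to M_i$ for every $i$. Together these maps form a linear operator on $M$, again denoted by $f$. It is nilpotent because $M$ is.

If the variable $a$ labels an arrow $M_{i+1}\to M_i$, it also labels an arrow $M_{i+3}\to M_{i+2}$. By \eqref{eq:action} and the commutativity of $R$,
\[
a\circ f=f\circ a\colon M_{i+3}\longrightarrow M_i.
\]
So $\ker f$ and $\im f$ are submodules. Moreover $f$ induces isomorphisms of vector spaces $(M/\ker f)_{i+2}\cong(\im f)_i$, so $Z(M/\ker f)=Z(\im f)$ by \eqref{eq:inv}.

Suppose that the operator $f$ is nonzero. Since it is nilpotent, $\ker f$ and $\im f$ are both nonzero and proper. Then \eqref{eq:stable} gives the contradiction
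\[
\phi(M)<\phi(M/\ker f)=\phi(\im f)<\phi(M).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:split}
Every stable module $M\in\ca$ lies in some $\ck_i$.
\end{lem}

\begin{proof}
Let $N_i\subset M_i$ be the sum of the images of the two arrows into $M_i$, and choose a complement $C_i$ to $N_i$ in $M_i$. The arrows map $C_{i+1}$ into $N_i$, and they kill $N_i$ by Lemma \ref{lem:key}. Hence
\[
M=\bigoplus_{i\in\Z/4}\bigl(C_{i+1}\rightrightarrows N_i\bigr)
\]
as a module. Since $M$ is indecomposable, only one summand is nonzero.
\end{proof}

\begin{thm}\label{thm:stable}
Up to shift, the $\sigma$-stable objects of $\cd$ are exactly:
\begin{enumerate}
\item the modules $P_n$, $P_n^*$, $Q_x$ of $\ck_0$ and of $\ck_2$, if $\phi_0<\phi_1$;
\item the modules $P_n$, $P_n^*$, $Q_x$ of $\ck_1$ and of $\ck_3$, if $\phi_1<\phi_0$;
\item the simple modules $S_0,\dots,S_3$, if $\phi_0=\phi_1$.
\end{enumerate}
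Here $n\geq0$ and $x\in\PP^1$.
\end{thm}

\begin{proof}
Combine Lemmas \ref{lem:split} and \ref{lem:kron}, using $\phi_0=\phi_2$ and $\phi_1=\phi_3$. In each of the first two cases, the two remaining categories $\ck_i$ contribute only simple modules, and these already appear as $P_0$ and $P_0^*$.
\end{proof}

This proves Theorem \ref{thm:A}. Lemma \ref{lem:J} describes the objects in (1) as shifts of sheaves on $X$. Since $\Psi$ exchanges the first two cases, the objects in (2) are their images under $\Psi$.

\section{The invariant component}\label{sec:space}

Let $\Stab_\Lambda\subset\Stab(X)$ be the locus where \eqref{eq:inv} holds. It contains $\Stab(X)^\Phi$, and $\cz\colon\Stab_\Lambda\to\Hom(\Lambda,\C)$ is a local homeomorphism with $\cz\circ\Phi=\cz$. The fixed locus of $\Phi$ is therefore open as well as closed in $\Stab_\Lambda$. So $\Sigma$ is the connected component of $\Stab_\Lambda$ containing $\UA$.

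In $\Lambda$ put $\eta=\gamma_0+\gamma_1$ and $v_n=\gamma_0+n\eta$. Then $\Delta=\{\pm\eta\}\cup\{\pm v_n:n\in\Z\}$. In terms of $w=Z(\gamma_0)/Z(\eta)$ we have
\[
\Hreg=\{Z: Z(\eta)\neq0,\ w\notin\Z\}.
\]
This is the union of the open sets
\[
\cH_n=\{Z\in\Hreg: w\notin\R\ \text{ or }\ n<w<n+1\},\qquad n\in\Z.
\]

Let $\ct=-\otimes\pi^*\co(1,0)$. By Lemma \ref{lem:J} and the projection formula,
\begin{equation}\label{eq:T}
\ct^nS_i=J_i\co(n),\qquad\ct^nS_{i+1}=J_i\co(n-1)[1]\qquad(i\in\{0,2\},\ n\in\Z).
\end{equation}
So $\ct\gamma_i=2\gamma_i+\gamma_{i+1}$ and $\ct\gamma_{i+1}=-\gamma_i$ for $i\in\{0,2\}$. It follows that the group $G=\langle\Psi,\ct\rangle$ acts on $\Lambda$ and on $\Stab_\Lambda$. Both generators fix $\eta$, and
\[
\Psi\colon\ v_n\mapsto-v_{-n-1},\quad w\mapsto1-w;\qquad\qquad
\ct\colon\ v_n\mapsto v_{n+1},\quad w\mapsto w-1.
\]
Hence $G$ preserves $\Delta$ and permutes the sets $\cH_n$.

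Let $W=\C\cdot\UA$. For a point of $W$ the $S_i$ are stable, with $\phi_0=\phi_2$ and $\phi_1=\phi_3$. The functor $\Psi$ preserves $W$ and exchanges $\phi_0$ with $\phi_1$. Let $W_+\subset W$ be the subset where $\phi_0<\phi_1$.

\begin{lem}\label{lem:W}
A point $(Z,\cp)\in\Stab_\Lambda$ lies in $W$ if and only if, for some $t\in\R$, all four $S_i$ lie in $\cp(t,t+1)$. The set $W$ is open and connected, and $\cz\colon W\to\cH_0$ is a covering.
\end{lem}

\begin{proof}
The condition holds on $W$ because $|\phi_0-\phi_1|<1$ there. Conversely, it implies $\ca\subset\cp(t,t+1]$. These hearts are then equal, so the point lies in $W$. The condition is open by the continuity of $\phi^\pm(S_i)$.

The functions $z_j=\log|Z(\gamma_j)|+\mathrm{i}\pi\phi_j$, $j=0,1$, give a continuous bijection from $W$ onto the convex domain $\Omega=\{|\operatorname{Im}(z_1-z_0)|<\pi\}\subset\C^2$. It is a homeomorphism, since its composite with $(z_0,z_1)\mapsto(e^{z_0},e^{z_1})$ is the local homeomorphism $\cz$. This exponential map makes $\Omega$ a covering of $\{(a,b)\in(\C^*)^2:b/a\notin\R_{<0}\}$. That set is $\cH_0$, because $w=(1+b/a)^{-1}$.
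\end{proof}

\begin{lem}\label{lem:T}
We have $\ct W_+=W_+$.
\end{lem}

\begin{proof}
It suffices to show that $\ct^{-n}\sigma\in W_+$ for all $n\in\Z$ and all $\sigma\in\UA$ with $\phi_0<\phi_1$. By Lemma \ref{lem:J} and Theorem \ref{thm:stable}, the objects $J_0\co(n)$ and $J_2\co(n)$ are $\sigma$-stable, with central charge $Z(v_n)$ and a common phase $\theta_n$. Let $\theta\in(\phi_0,\phi_1)$ be the phase of $Z(\eta)$. Comparing slopes, we find $\theta_n\in[\phi_0,\theta)$ for $n\geq0$ and $\theta_n+1\in(\theta,\phi_1]$ for $n<0$. So every $\theta_n$ lies in $(\theta-1,\theta)$, and then $Z(v_n)=Z(v_{n-1})+Z(\eta)$ gives $\theta_{n-1}<\theta_n$. Therefore
\[
\theta_n<\theta_{n-1}+1<\theta_n+1.
\]
By \eqref{eq:T}, the objects $S_0,S_2$ are $\ct^{-n}\sigma$-stable of phase $\theta_n$, and $S_1,S_3$ are $\ct^{-n}\sigma$-stable of phase $\theta_{n-1}+1$. Now apply Lemma \ref{lem:W}.
\end{proof}

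Consider the open subset $\Sigma'=\bigcup_{g\in G}gW$ of $\Stab_\Lambda$. Its image under $\cz$ is $\bigcup_n\cH_n=\Hreg$.

\begin{prop}\label{prop:section}
Let $B$ be an open ball contained in some $\cH_n$. Then every $\sigma\in\Sigma'$ with $\cz(\sigma)\in B$ lies on a continuous section $B\to\Sigma'$ of $\cz$.
\end{prop}

\begin{proof}
We claim that if $\sigma\in\Sigma'$ and $\cz(\sigma)\in\cH_n$, then $\sigma\in gW$ for some $g\in G$ with $g\cH_0=\cH_n$. This is enough, because $gW\to\cH_n$ is a covering by Lemma \ref{lem:W}, and $B$ is simply connected.

The claim is unchanged if we move $\sigma$ and $\cH_n$ by the same element of $G$, so assume $\sigma\in W$. If $\phi_0=\phi_1$, then $0<w<1$, so $n=0$ and we take $g=1$. Otherwise, after applying $\Psi$ if necessary, we have $\sigma\in W_+$. By Lemma \ref{lem:T} we can take $g=\ct^{-n}$.
\end{proof}

\begin{thm}\label{thm:cover}
We have $\Sigma=\Sigma'$, and $\cz\colon\Sigma\to\Hreg$ is a covering.
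\end{thm}

\begin{proof}
The map $\cz$ is a local homeomorphism on the Hausdorff space $\Stab_\Lambda$. So its continuous sections over a ball have open images, and two of them which meet are equal. Proposition \ref{prop:section} therefore shows that $\Sigma'\to\Hreg$ is a covering.

The set $W$ is connected, contains $\UA$, and meets both $\Psi W$ and $\ct W$. Hence $G$ preserves $\Sigma$, and $\Sigma'$ is a nonempty open subset of $\Sigma$. It remains to show that any point $\sigma=(Z,\cp)$ of its closure lies in $\Sigma'$.

Choose $\sigma'\in\Sigma'$ with $d(\sigma,\sigma')<1/2$. Each $v\in\Delta$ is the class of a $\sigma'$-semistable object $E$. Indeed, using the actions of $G$ and $\C$ it is enough to check this on $\UA$. There it follows from Theorem \ref{thm:stable} if $\phi_0\neq\phi_1$, and if $\phi_0=\phi_1$ every nonzero object of $\ca$ is semistable. The Harder--Narasimhan factors of $E$ for $\sigma$ have phases in an open interval of length $1$, so $Z(v)\neq0$. Thus $Z\in\Hreg$.

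Now take a ball $B$ about $Z$, small enough to lie in some $\cH_n$ and to carry a continuous section $B\to\Sigma$ through $\sigma$. The image of this section is a neighbourhood of $\sigma$, so it meets $\Sigma'$. The section therefore coincides with one given by Proposition \ref{prop:section}, and $\sigma\in\Sigma'$.
\end{proof}

In particular, the stable objects for any point of $\Sigma$ are obtained from one of the three lists in Theorem \ref{thm:stable} by applying an element of $G$ and shifting.

\end{document}
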